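# Optimal lower bounds on first passage time in complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean first passage time (MFPT) of a random walk, averaged over sources and destinations, is bounded from below through an exact sum rule for edge currents. For every connected network with $N$ nodes and mean degree $\langle k\rangle\ge10/3$, we prove that it is at least $N(\langle k\rangle-1)/(\langle k\rangle-2)$, up to an explicit correction of order $\sqrt{N\langle k\rangle}$. The same bound holds for the mean inverse decay rate of the first passage time (FPT) distribution. Nothing is assumed about relaxation time or degree correlations. The prefactor replaces the known $\langle k\rangle/(\langle k\rangle-1)$ and is optimal for every integer $\langle k\rangle\ge4$. A refinement that includes the spread of the degrees gives the exact asymptotic minimum at infinitely many non-integer mean degrees. For mean degree between 2 and 3, the minimum is determined within 0.4%.

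---

Random walks are the basic model of search and transport on a network, and the MFPT is the usual measure of their efficiency. Lau and Szeto [1] related it to the degree $k_d$ of the destination. Assuming a short relaxation time, and treating the neighbors of the destination in a mean field approximation for uncorrelated networks, they obtained

$$
\langle T(v_d)\rangle\simeq\frac1{\beta_d}\ \ge\ \frac{N\langle k\rangle}{k_d}\,\frac{\langle k\rangle}{\langle k\rangle-1},\tag{1}
$$

where $\beta_d$ is the decay rate of the FPT distribution. In terms of the mean degree alone, this gives $N\langle k\rangle/(\langle k\rangle-1)$ as a lower bound on the MFPT of the whole network. Rigorous bounds of order $N\langle k\rangle/k_d$, without the last factor of Eq. (1), were derived in Refs. [2,3]. Cavity and message passing methods [4,5] and spectral approximations [6] give finer estimates for a given network or ensemble, but they do not say how fast the best network can be.

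By the commute time identity [7], finding the best network amounts to minimizing the average effective resistance, a problem that also arises in the design of experiments [8]. The strongest results known to us are those of Johnson and Walters [9]. In the language of random walks, they proved the asymptotic lower bound $N\langle k\rangle/(\langle k\rangle-1)$ for all networks. They showed that the value $N(k-1)/(k-2)$ is reached by regular networks of degree $k$, and that at mean degree 3 an irregular construction does better. A gap between the two bounds remained at every mean degree above 2.

In this paper, we close the gap at every integer mean degree from 4 upward and at an infinite sequence of non-integer values. At the integers we also show that optimal networks must be nearly regular and locally tree-like. Instead of examining one destination at a time, we write the total MFPT as a sum over edges, in which Kirchhoff's law couples the different destinations.

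## Formulation

We consider a connected undirected network with $N\ge2$ nodes and $M$ edges. Multiple edges are allowed, and self-loops are not. At each step the walker follows a uniformly chosen edge of its current node, so its equilibrium distribution is $\pi_u=k_u/2M$. We write $\alpha=\langle k\rangle=2M/N$ and measure the spread of the degrees by

$$
\chi=\alpha\Big\langle\frac1k\Big\rangle-1=\frac1\alpha\Big\langle\frac{(k-\alpha)^2}{k}\Big\rangle,
\qquad
\nu=\frac{\langle|k-\alpha|\rangle}{\alpha}.\tag{2}
$$

Let $L=K-A$ be the Laplacian, where $K$ is the diagonal matrix of degrees and $A$ is the adjacency matrix. Let $L^+$ be its pseudoinverse, and let $\mathbf e_u$ be the unit vector of node $u$. As a vector indexed by the source $s$, the MFPT $T_{sd}$ to a destination $d$ solves $LT_{\cdot d}=2M(\pi-\mathbf e_d)$ with $T_{dd}=0$. This gives the standard expressions

$$
T_{sd}=2M(\mathbf e_d-\mathbf e_s)^{\top}L^+(\mathbf e_d-\pi),
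\qquad
\langle T\rangle\equiv\frac1{N^2}\sum_{s,d}T_{sd}=\alpha\,\mathrm{tr}\,L^+ .\tag{3}
$$

For $\epsilon>0$, introduce the Green function

$$
G=(L+\epsilon)^{-1}=\sum_{n\ge0}\big[(K+\epsilon)^{-1}A\big]^n(K+\epsilon)^{-1},\tag{4}
$$

and put $r_u=G_{uu}$ and $S=\sum_ur_u$. The path expansion (4) shows that all entries of $G$ are nonnegative, even for a disconnected network. For $w\ne u$ we have $(k_w+\epsilon)G_{wu}=\sum_{w'}A_{ww'}G_{w'u}$, so the largest entry in column $u$ is $r_u$.

To an edge $e=uv$ we attach the two currents

$$
i=i_{u,e}=r_u-G_{uv}\ge0,\qquad j=i_{v,e}=r_v-G_{uv}\ge0,
$$

and we write $\rho=i+j$, $\delta=i-j$ and $\sigma=1-\rho$. The diagonal of $(L+\epsilon)G=1$ is Kirchhoff's law,

$$
\sum_{e\ni u}i_{u,e}=1-\epsilon r_u .\tag{5}
$$

As $\epsilon\to0$, $\rho$ becomes the effective resistance across the edge, and the sum of Eq. (5) over $u$ becomes Foster's theorem [10].

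Next we delete the edge, as in the cavity method, but without assuming that the network is a tree. With $\xi=\mathbf e_u-\mathbf e_v$, the remaining network has Green function $G^e=(L+\epsilon-\xi\xi^\top)^{-1}$. This matrix is positive definite, so $\rho=\xi^\top G\xi<1$. Since $(G\xi)_u=i$ and $(G\xi)_v=-j$, the Sherman–Morrison formula gives

$$
G_{uv}=\frac{ij}{\sigma}+G^e_{uv},\qquad G^e_{uv}\ge0 .
$$

Hence $ir_u+jr_v=i^2+j^2+\rho G_{uv}=F+\rho G^e_{uv}$, where

$$
F=i^2+j^2+\frac{\rho\,ij}{\sigma}=\rho^2-c(\rho)\,ij=h(\rho)+\frac{c(\rho)}4\,\delta^2,\tag{6}
$$

$$
h(\rho)=\frac{\rho^2}{4}\Big(1+\frac1{1-\rho}\Big),\qquad c(\rho)=3-\frac1{1-\rho}.
$$

We regard $F$ as a function of $(\rho,\delta)$ on the domain $|\delta|\le\rho<1$. It equals $\rho^2$ when $|\delta|=\rho$, and $c(\rho)$ is positive exactly when $\rho<2/3$. Multiplying Eq. (5) by $r_u$ and summing over nodes, we obtain the exact sum rule

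$$
S-\epsilon\sum_ur_u^2=\sum_eF+\Lambda,\qquad \Lambda=\sum_{e=uv}\rho\,G^e_{uv}\ge0 .\tag{7}
$$

The term $\Lambda$ is the contribution of the cycles of the network.

All our bounds will be derived in the form

$$
(1+2\epsilon)S\ \ge\ N\Theta/\alpha\qquad\text{for all }\epsilon>0,\tag{8}
$$

with a prefactor $\Theta>0$. The spectral decomposition gives $S\le\mathrm{tr}\,L^++1/\epsilon$, so Eq. (8) implies $\langle T\rangle\ge N\Theta(1-2\epsilon)-\alpha/\epsilon$. The choice $\epsilon=\sqrt{\alpha/2N\Theta}$ then yields

$$
\langle T\rangle\ \ge\ N\Theta-\sqrt{8\alpha\Theta N}.\tag{9}
$$

## Decay rate of FPT distribution

A lower bound on $\langle T\rangle$ also controls the tail and the moments of the FPT distribution, by a standard spectral argument [11]. Let $T_d$ be the FPT to $d$ for a walker started from $\pi$. The transition matrix with node $d$ removed is self-adjoint with respect to $\pi$. Its largest eigenvalue is $1-\beta_d$, which defines the decay rate, and all its eigenvalues satisfy $|z_\mu|\le1-\beta_d<1$. The survival probability is therefore

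$$
\Pr(T_d>t)=\sum_\mu w_\mu z_\mu^t,\qquad w_\mu\ge0,\qquad\sum_\mu w_\mu\le1 .
$$

Summing over $t$ gives $\mathbb E\,T_d=\sum_\mu w_\mu/(1-z_\mu)\le1/\beta_d$. Summing with weights $\binom{t+n-1}{n-1}$ and applying Hölder's inequality gives

$$
\mathbb E\,[T_d(T_d+1)\cdots(T_d+n-1)]=n!\sum_\mu\frac{w_\mu}{(1-z_\mu)^n}\ge n!\,(\mathbb E\,T_d)^n .
$$

By Eq. (3), the average of $\mathbb E\,T_d$ over destinations is $\langle T\rangle+2M\pi^\top L^+\pi\ge\langle T\rangle$. Consequently

$$
\Big\langle\frac1{\beta_d}\Big\rangle\ge\langle T\rangle,
\qquad
\big\langle\mathbb E\,[T_d(T_d+1)\cdots(T_d+n-1)]\big\rangle\ge n!\,\langle T\rangle^n .\tag{10}
$$

In the other direction, Aldous and Brown [11] showed that $1/\beta_d\le\mathbb E\,T_d+\tau$. Here $\tau=1/(1-\lambda_2)$ is the relaxation time, and $\lambda_2$ is the second largest eigenvalue of the full transition matrix. Thus

$$
\Big\langle\frac1{\beta_d}\Big\rangle\le\langle T\rangle+2M\pi^\top L^+\pi+\tau .\tag{11}
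$$

## Mean first passage time

We now establish Eq. (8) with three prefactors. In each case we bound the contribution of an edge by an expression that can be summed with Kirchhoff's law.

### Mean degree at least 10/3

Let $\alpha\ge10/3$, and put $a=1/\alpha$, $b=1/(\alpha-2)$ and $\kappa=1-4b/3$. Then $b-a=2ab$, $1<b/a\le5/2$ and $0\le\kappa<1$. We claim that

$$
F\ \ge\ \kappa(i^2+j^2)+P\rho-Q,\qquad P=b\Big(b+\frac{14a}3\Big),\quad Q=2ab\Big(b+\frac{7a}3\Big).\tag{12}
$$

At fixed $\rho$ both sides are affine in $\delta^2$, so it suffices to check $\delta=0$ and $|\delta|=\rho$.

For $\delta=0$, note that $h''=\frac12[1+(1-\rho)^{-3}]\ge1$, so $h(\rho)-\kappa\rho^2/2$ is convex. Using $h(2a)=a(a+b)$ and $h'(2a)=a+b+b^2$, its tangent at $\rho=2a$ is found to be $P\rho-Q$. This settles the first case.

For $|\delta|=\rho$ we need $(1-\kappa)\rho^2-P\rho+Q\ge0$. The discriminant is

$$
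P^2-4(1-\kappa)Q=\frac{b^2}{9}\,(9b^2-12ab-28a^2),
$$

which is negative for $1\le b/a\le5/2$. This proves Eq. (12).

By Eq. (5) and the Cauchy–Schwarz inequality,

$$
\sum_{e\ni u}i_{u,e}^2\ge\frac{(1-\epsilon r_u)^2}{k_u}\ge\frac1{k_u}-2\epsilon r_u,
\qquad
\sum_e\rho=N-\epsilon S .
$$

We insert Eq. (12) into the sum rule (7). Since $P+2\kappa=2+b(b+14a/3-8/3)\le2$ and $P-Q\alpha/2=(a+b)/2-\kappa a$, the result is

$$
(1+2\epsilon)S\ \ge\ \frac{N\Theta_1}{\alpha}+\Lambda,
\qquad
\Theta_1=\frac{\alpha-1+(\alpha-10/3)\,\chi}{\alpha-2}.\tag{13}
$$

In particular $\Theta_1\ge(\alpha-1)/(\alpha-2)$.

### A sharp correction for unequal degrees

Still with $\alpha\ge10/3$, define

$$
\bar\nu=\min\Big\{\nu,\ 1,\ \frac{3\alpha-10}2\Big\}.
$$

We expand $F$ about the point $\rho_0=2/\alpha$, $\delta_0=\bar\nu\rho_0$, where the currents are $p=(\rho_0+\delta_0)/2$ and $q=(\rho_0-\delta_0)/2$. A subscript 0 denotes values at this point. The definition of $\bar\nu$ gives

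$$
\tfrac25\le\sigma_0<1,\qquad\tfrac12\le c_0<2,\qquad0\le\delta_0\le\min\{1-\sigma_0,\ 5\sigma_0-2\}.
$$

We will use three consequences:

$$
p\le2\sigma_0-\tfrac12,\qquad
\delta_0\le\frac{c_0}2,\qquad
\Big(c_0+\frac{\delta_0}{2\sigma_0^2}\Big)^2\le c_0\Big(1+\frac1{\sigma_0^2}\Big).\tag{14}
$$

The first is immediate. The other two are checked in two ranges.

- If $\sigma_0\le1/2$, the second follows from $(5\sigma_0-1)(2\sigma_0-1)\le0$. The third follows from $\delta_0\le5\sigma_0-2\le2\sigma_0^2$, together with $(c_0+1)^2\le5c_0$ for $1/2\le c_0\le1$.
- If $\sigma_0\ge1/2$, the second follows from $\delta_0\le1/2\le c_0/2$. For the third, put $w=\rho_0/\sigma_0\le1$. Then $c_0=2-w$ and $\delta_0/2\sigma_0^2\le w$, so the left side is at most 4. The right side equals $4+2w-w^3\ge4$.

Let $x=\rho-\rho_0$ and $z=\delta-\delta_0$. The tangent plane of $F$ is $F_0+Ux+Vz$, where $U=(\partial_\rho F)_0$ and $V=c_0\delta_0/2\ge0$. Let $\Delta$ be $F$ minus this plane. From $4F=\rho^2+3\delta^2+(\rho^2-\delta^2)/\sigma$ we get

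$$
4\sigma\Delta=\sigma(x^2+3z^2)+\frac{x^2}{\sigma_0^2}-\Big(z+\frac{\delta_0x}{\sigma_0}\Big)^2 .\tag{15}
$$

Although $F$ is not convex, we show that $\Delta\ge0$ on the whole domain. On the boundary $\delta=\rho$, with $m=c_0-p/\sigma_0^2$, the second form in Eq. (6) gives

$$
U+V=2\rho_0-qm,\qquad
\Delta(\rho,\rho)=\Big(x+\frac{qm}2\Big)^2+q^2\Big(c_0-\frac{m^2}4\Big).\tag{16}
$$

By Eq. (14), $\sigma_0^2(m+\frac75)\ge\frac{22}5\sigma_0^2-3\sigma_0+\frac12$, which is positive for $\sigma_0\ge2/5$. Therefore $-2\sqrt{c_0}<-7/5<m\le c_0<2\sqrt{c_0}$, and $\Delta(\rho,\rho)\ge0$.

At fixed $\rho$, the part of $\Delta$ that depends on $\delta$ is $c(\rho)\delta^2/4-V\delta$. If $c(\rho)\rho\le c_0\delta_0$, its minimum is at $\delta=\rho$, and we are done. Otherwise $c(\rho)>0$, so $\rho<2/3$ and $c(\rho)>\frac32c_0\delta_0\ge3\delta_0^2$. Regard the right side of Eq. (15) as a quadratic form in $(x,z)$. The coefficient of $z^2$ is $\sigma c(\rho)>0$, and the determinant is

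$$
\sigma\Big[\sigma c(\rho)+\frac{c(\rho)-3\delta_0^2}{\sigma_0^2}\Big]>0 .
$$

So $\Delta\ge0$ in this case as well.

Now put $\Phi=F-F_0-Ux+V\delta_0=\Delta+V\delta$. We claim that

$$
\Phi\ \ge\ V\max\{|\delta|,|x|\}.\tag{17}
$$

The bound by $V|\delta|$ holds because $\Delta\ge0$ and $\Phi$ is even in $\delta$. For the bound by $V|x|$, suppose first that $\rho\ge2/3$. Then $\Phi(\rho,\delta)\ge\Phi(\rho,\rho)\ge V\rho\ge V|x|$. If instead $\rho<2/3$, then $\Phi(\rho,\delta)\ge\Phi(\rho,0)=\Delta(\rho,0)$. Equation (15) with $\sigma=\sigma_0-x\le1$ gives

$$
4\big[\Delta(\rho,0)-V|x|\big]\ge\Big(1+\frac1{\sigma_0^2}\Big)x^2-\Big(2c_0+\frac{\delta_0}{\sigma_0^2}\Big)\delta_0|x|+c_0\delta_0^2 ,
$$

which is nonnegative by the last inequality in Eq. (14). This proves Eq. (17).

Finally, set $\eta_u=1$ if $k_u\le\alpha$ and $\eta_u=-1$ otherwise. On any edge, $\eta_u(i-1/\alpha)+\eta_v(j-1/\alpha)$ equals $\pm x$ or $\pm\delta$. Equation (17) therefore implies

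$$
F\ge F_0-V\delta_0+(U+V\eta_u)\Big(i-\frac1\alpha\Big)+(U+V\eta_v)\Big(j-\frac1\alpha\Big).
$$

We sum over edges using Eq. (5), together with $\sum_u(1-k_u/\alpha)=0$, $\sum_u\eta_u(1-k_u/\alpha)=N\nu$ and $M\delta_0=N\bar\nu$. This gives

$$
S\ge\sum_eF\ge MF_0+NV(\nu-\bar\nu)-\epsilon(U+V)S .
$$

By Eq. (16), $U+V\le\frac65+\frac3{10}\cdot\frac75<2$. Hence Eq. (8) holds with the prefactor $\alpha^2F_0/2$, which is

$$
\Theta_2=\frac{\alpha-1+(\alpha-3)\,\bar\nu^2}{\alpha-2}.\tag{18}
$$

### Low mean degree

For smaller $\alpha$, nodes that send most of their current through one edge need separate treatment. Define the surplus of an edge as

$$
\omega_e=\Big(r_u-\frac{12}7\Big)i+\Big(r_v-\frac{12}7\Big)j+\frac57\ \ge\ f(i,j)\equiv F-\frac{12}7\rho+\frac57 .
$$

If $i\ge5/7$, then $f(i,j)-f(i,0)=j\,(j+\rho i/\sigma-12/7)\ge0$, because $\rho i/\sigma\ge25/14$. Thus

$$
f(i,j)\ge-(1-i)\Big(i-\frac57\Big)\qquad\text{for }i\ge\frac57 .\tag{19}
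$$

If both currents are at most $5/7$, then $f\ge0$, as we check in three ranges.

- For $\rho\le2/3$ we have $F\ge h$. With $y=\rho-11/18$,
$$
28\sigma f\ge20-68\rho+62\rho^2-7\rho^3=\frac7{5832}-\frac{7y}{108}+\Big(\frac{295}6-7y\Big)y^2 .
$$
The last bracket exceeds 48, and replacing it by 48 leaves a quadratic with negative discriminant.
- For $2/3\le\rho\le5/7$ we have $F\ge\rho^2$, so $f\ge(1-\rho)(5/7-\rho)\ge0$.
- For $\rho>5/7$, $f$ decreases with $|\delta|$ at fixed $\rho$. It is smallest when one current equals $5/7$, where Eq. (19) gives $f\ge0$.

Call an edge *dominant* at $u$ if its current there is $5/7+t_u$ with $t_u>0$. A node has at most one dominant edge, and an edge is dominant at no more than one end. At such a node, $r_u\ge5/7+t_u$, and the other currents sum to $2/7-t_u-\epsilon r_u$.

We redistribute the surplus by letting every other edge $e$ at $u$ pay the amount $t_ui_{u,e}$ to the dominant edge. There are three cases.

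- An edge that pays at both ends has $i,j\le2/7$. It keeps at least $5/7-i-j>0$.
- An edge that pays only at $u$ has $i\le2/7$ and $r_v=r_u-i+j\ge5/7-i+j$. It keeps at least
$$
\frac57-i+(j-i-1)j\ \ge\ \frac57-i-\frac{(1+i)^2}4\ \ge\ \frac3{196}.
$$
- An edge that pays nothing has nonnegative surplus unless it is dominant at some node $u$. In that case it starts with at least $-t_u(2/7-t_u)$ by Eq. (19), and it ends with at least $-t_u\epsilon r_u\ge-\frac27\epsilon r_u$.

The total is unchanged by the payments, so $\sum_e\omega_e\ge-\frac27\epsilon S$. On the other hand, Eq. (5) gives $\sum_e\omega_e\le S-\frac{12}7(N-\epsilon S)+\frac57M$. Hence Eq. (8) holds with

$$
\Theta_3=\frac{\alpha\,(24-5\alpha)}{14}.\tag{20}
$$

Combining Eqs. (9), (10), (13), (18) and (20), we have proved our main result.

> **Theorem.** Every connected network with $N\ge2$ nodes and mean degree $\alpha$ satisfies
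> $$\Big\langle\frac1{\beta_d}\Big\rangle\ \ge\ \langle T\rangle\ \ge\ N\Theta-\sqrt{8\alpha\Theta N},$$
> with $\Theta=\max\{\Theta_1,\Theta_2\}$ if $\alpha\ge10/3$, and with $\Theta=\Theta_3$ if $\alpha<10/3$. The inequality also holds with any smaller positive $\Theta$.

## Optimal networks

We now show that the bounds are attained. Fix integers $3\le k\le l$ with $l\ge4$. For $k=l$, take a random $k$-regular network. For $k<l$, take a random bipartite network with degree $k$ on one side and $l$ on the other. In both cases

$$
\alpha=\frac{2kl}{k+l},\qquad\nu=\frac{l-k}{l+k}.
$$

The condition $\nu\le(3\alpha-10)/2$ reads $6/k+4/l\le3$ and is satisfied. Hence $\bar\nu=\nu$, $p=1/k$ and $q=1/l$.

As $N\to\infty$, these networks converge locally to the tree whose degrees alternate between $k$ and $l$. With probability tending to one, their second adjacency eigenvalue is at most $\sqrt{k-1}+\sqrt{l-1}+o(1)$ [12,13], while the first is $\sqrt{kl}$. So $\tau$ stays bounded, and the nonzero eigenvalues of $L$ stay above some $g>0$. It follows that

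$$
0\le\mathrm{tr}\,L^+-(S-1/\epsilon)\le N\epsilon/g^2 .
$$

At fixed $\epsilon$, the expansion (4) converges geometrically, so $S/N$ tends to its value on the tree. As $\epsilon\to0$, the diagonal Green function of the tree tends to the resistance to infinity. Adding the generations in series, this resistance is $p(1-p)/(1-p-q)$ at a node of degree $k$ and $q(1-q)/(1-p-q)$ at a node of degree $l$. The two values have weights $\alpha p/2$ and $\alpha q/2$, so their mean is $\alpha F_0/2$. Therefore

$$
\langle T\rangle/N\to\Theta_2 .\tag{21}
$$

Such evaluations on trees are standard [4,9]. What the theorem adds is that no network with the same $\alpha$ and $\nu$ is asymptotically faster. Since $2M\pi^\top L^+\pi\le l/g$, Eq. (11) shows that the bound on the inverse decay rate is attained as well.

Let $\Theta_{\min}(\alpha)$ be the smallest limit of $\langle T\rangle/N$ along sequences of networks with $N\to\infty$ and mean degree tending to $\alpha$. The minimum average resistance studied in Ref. [9] is $2\Theta_{\min}(\alpha)/\alpha$. The theorem and Eq. (21) with $k=l$ give

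$$
\Theta_{\min}(k)=\frac{k-1}{k-2}\qquad\text{for every integer }k\ge4 .\tag{22}
$$

A non-integer mean degree $\alpha=k+\theta$, with $0<\theta<1$, forces the degrees to spread. At every integer $n$, the convex functions $|n-\alpha|$ and $1/n$ (for $n\ge1$) lie on or above the line through their values at $k$ and $k+1$. Averaging over nodes gives

$$
\nu\ge\frac{2\theta(1-\theta)}{\alpha},\qquad\chi\ge\frac{\theta(1-\theta)}{k(k+1)}.\tag{23}
$$

The bipartite networks with $l=k+1$ have equality here, with $\nu=1/(2k+1)$. Since $\Theta_2$ is continuous and nondecreasing in $\nu$, they are optimal among all networks of their mean degree:

$$
\Theta_{\min}(\alpha)=\frac{\alpha-1+(\alpha-3)/(2k+1)^2}{\alpha-2}
\qquad\text{for }\alpha=\frac{2k(k+1)}{2k+1},\quad k\ge3 .\tag{24}
$$

For other mean degrees we use two results of Ref. [9]: the function $\Theta_{\min}(\alpha)/\alpha$ is convex on $[2,\infty)$, and $2\Theta_{\min}(3)/3\le1.2908$. Interpolating Eq. (22) between $k$ and $k+1$ gives, for $k\ge4$,

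$$
\Theta_{\min}(\alpha)\le\frac{\alpha-1}{\alpha-2}+\frac{\theta(1-\theta)}2\Big[\frac1{k(k+1)}+\frac{\alpha}{(\alpha-2)(k-1)(k-2)}\Big].
$$

Together with Eqs. (13) and (23), this yields

$$
\Theta_{\min}(\alpha)=\frac{\alpha-1}{\alpha-2}+\frac{\theta(1-\theta)}{\alpha^2}+O(\alpha^{-3}).\tag{25}
$$

The bounds of Ref. [9] already differ from each other at order $\alpha^{-2}$.

At $\alpha=2$, the star attains $\Theta_3=2$. Interpolating between the star and the construction at $\alpha=3$ gives $\Theta_3\le\Theta_{\min}\le1.004\,\Theta_3$ throughout $2\le\alpha\le3$. Table 1 compares the bounds.

**Table 1.** Bounds on $\Theta_{\min}$, evaluated from the formulas in the text.

| $\langle k\rangle$ | Earlier lower bound [1,9] | Present lower bound | Upper bound |
|---|---|---|---|
| 3 | 1.5 | $27/14\approx1.9286$ | 1.9362 [9] |
| 24/7 | 1.4118 | $418/245\approx1.7061$ | $418/245$ |
| 4 | 1.3333 | $3/2$ | $3/2$ |
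| 40/9 | 1.2903 | $1262/891\approx1.4164$ | $1262/891$ |
| 5 | 1.25 | $4/3$ | $4/3$ |

The cycle term in Eq. (13) also determines the structure of the optimal networks. Suppose that $N\to\infty$, that $\alpha\to k$ for an integer $k\ge4$, and that $\langle T\rangle/N\to(k-1)/(k-2)$. Taking $\epsilon=N^{-1/2}$ in Eq. (13) and using $S\le\mathrm{tr}\,L^++1/\epsilon$ forces $\chi\to0$ and $\Lambda=o(N)$. By Eq. (2), only $o(N)$ nodes have degree different from $k$. Since $\alpha\to k$, these nodes meet only $o(N)$ edges.

Now consider an edge on a cycle of $\ell$ nodes, all of degree $k$. The Cauchy–Schwarz inequality gives

$$
\rho\ge\frac{|\xi|^4}{\xi^\top(L+\epsilon)\xi}\ge\frac1{k+1}.
$$

Keeping only the path around the cycle in the expansion (4) for $G^e$ gives $G^e_{uv}\ge(k+1)^{-\ell}$. Each such edge thus contributes at least $(k+1)^{-\ell-1}$ to $\Lambda$, so there are $o(N)$ of them for each fixed $\ell$. It follows that, for any fixed radius, all but $o(N)$ nodes have the same neighborhood as a node of the $k$-regular tree.

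## Summary and discussion

We have derived an exact sum rule for the Green function of an arbitrary network and used it to bound the MFPT, the inverse decay rate and the higher moments of the FPT distribution. For $\langle k\rangle\ge10/3$, the prefactor $\langle k\rangle/(\langle k\rangle-1)$ of Refs. [1,9] is replaced by $(\langle k\rangle-1)/(\langle k\rangle-2)$ plus a correction for unequal degrees. The bounds hold at finite size and without any condition on relaxation time, so they apply to real world networks as well as to model ensembles. They give the exact asymptotic minimum in Eqs. (22) and (24). Some threshold above 3 is necessary, since the construction of Ref. [9] beats the regular value at mean degree 3.

Our results concern the average over destinations. For uncorrelated networks with a broad degree distribution, the average of the mean field estimate (1), which is $N(1+\chi)\alpha/(\alpha-1)$, can be larger than our bounds. That estimate cannot be extended to all networks with short relaxation time, however. The bipartite networks above have $\chi=\nu^2$, and their exact prefactor minus the mean field one is

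$$
\frac{1-(2\alpha-3)\nu^2}{(\alpha-1)(\alpha-2)},
$$

which is negative for degrees 3 and 12, for example.

The exact value of $\Theta_{\min}$ at the remaining mean degrees, including $\langle k\rangle=3$, is not determined here. We also do not know whether the $\sqrt N$ correction has the optimal order.

## References

[1] H. W. Lau and K. Y. Szeto, *Asymptotic analysis of first passage time in complex networks*, EPL **90** (2010) 40005; arXiv:0909.0605.

[2] V. Tejedor, O. Bénichou and R. Voituriez, *Global mean first-passage times of random walks on complex networks*, Phys. Rev. E **80** (2009) 065104; arXiv:0909.0657.

[3] Y. Lin, A. Julaiti and Z. Zhang, *Mean first-passage time for random walks in general graphs with a deep trap*, arXiv:1209.6165.

[4] O. C. Martin and P. Šulc, *Return probabilities and hitting times of random walks on sparse Erdős–Rényi graphs*, Phys. Rev. E **81** (2010) 031111.

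[5] E. Hormann, R. Lambiotte and G. T. Cantwell, *An approximation for return time distributions of random walks on sparse networks*, arXiv:2405.20166.

[6] S. Bartolucci, F. Caccioli, F. Caravelli and P. Vivo, *"Spectrally gapped" random walks on networks: a mean first passage time formula*, arXiv:2106.02730.

[7] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky and P. Tiwari, *The electrical resistance of a graph captures its commute and cover times*, Comput. Complexity **6** (1996) 312.

[8] R. A. Bailey and P. J. Cameron, *Combinatorics of optimal designs*, in Surveys in Combinatorics 2009 (Cambridge University Press, 2009).

[9] J. R. Johnson and M. Walters, *Optimal resistor networks*, arXiv:2206.08095.

[10] R. M. Foster, *The average impedance of an electrical network*, in Reissner Anniversary Volume (J. W. Edwards, 1949), p. 333.

[11] D. J. Aldous and M. Brown, *Inequalities for rare events in time-reversible Markov chains I*, in Stochastic Inequalities, IMS Lecture Notes **22** (1992) 1.

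[12] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. **195** (2008), no. 910.

[13] G. Brito, I. Dumitriu and K. D. Harris, *Spectral gap in random bipartite biregular graphs and applications*, Combin. Probab. Comput. **31** (2022) 229.
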